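\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Layers of Hyphs and Strongly Independent Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ashtekar-Lewandowski measure exists in every smoothness category because every finite set of paths can be expressed by a hyph, an \emph{ordered} set of independent paths. We determine how much of this ordering is needed.

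If at most $m$ of the given arcs share a segment, the hyph can always be chosen to consist of $1+\lfloor\log_2 m\rfloor$ unordered layers. For immersive or analytic paths one layer is enough. In every other category, and in every dimension at least two, the logarithmic bound is attained for every $m$. Its order of magnitude is also optimal in terms of the number of arcs.

In particular, Fleischhack's problem on strongly independent paths has a positive answer precisely in the immersive and the analytic categories.
\end{abstract}

\section{Introduction}
In the approach of Ashtekar, Isham and Lewandowski to quantum gauge theories \cite{AI,AL}, a connection is replaced by the collection of its parallel transports, and no continuity is required of them. The resulting space $\Ab$ consists of all homomorphisms from the groupoid $\Pf$ of paths in a manifold $M$ to the structure group. Integration over $\Ab$ rests on a statement about paths alone: every finite set of paths has to be expressible by finitely many paths along which the parallel transports can be prescribed freely. For a compact group, the Haar measures attached to these independent sets then combine into the Ashtekar-Lewandowski measure.

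The right notion of independence depends on the smoothness of the paths. Ashtekar and Lewandowski \cite{AL} used graphs for analytic paths, and Baez and Sawin \cite{BS} used webs for smooth immersed ones. Fleischhack \cite{F1} found a notion that works in every category $C^r$, immersive or not. A \emph{hyph} is an ordered finite set of paths, each of which has a germ that none of its predecessors passes. The main theorem of \cite{F1} (Theorem 4.1 and Proposition 4.2 there) states that every finite set of paths can be expressed by a hyph. Hence the hyphs form a directed set, and the measure exists.

Graphs and webs need no ordering, since each of their paths has a germ that no other one passes. Sets with this property are called \emph{strongly independent}. Can every finite set of paths be expressed by a strongly independent set? This is the open problem of \cite[Subsection 4.3]{F1}, and we know of no solution in the literature. And if the ordering cannot be removed, how far can it be reduced? To measure this, we group a hyph into layers within which no order is needed. One layer means strong independence. The proof in \cite{F1} treats the given paths one after the other and spends a layer on each of them.

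Let $m$ be the largest number of the given arcs that share a segment. We will prove the following.
\begin{itemize}
\item In every category, $1+\lfloor\log_2 m\rfloor$ layers suffice (Theorem \ref{thm:log}).
\item For immersive or analytic paths, one layer suffices (Theorem \ref{thm:one}).
\item In all other categories no fixed number of layers suffices, even if the products may contain cancellations (Theorem \ref{thm:cancel}).
\item In these categories the bound $1+\lfloor\log_2 m\rfloor$ is attained for every $m$, and $n$ arcs may need a constant times $\log n$ layers (Theorem \ref{thm:sharp}).
\end{itemize}

The second statement is known for analytic graphs \cite{AL}. For smooth immersed paths it follows from \cite[Proposition 1]{BS} and \cite[Subsection 3.3]{F1}. Our proof for general $r$ adapts the local coordinates of \cite{BS} and the cutting of consistently parametrized paths in \cite[Section 4]{F2}. The compactness step in Section \ref{sect:log} goes back to \cite[Lemma 4.3]{F1}. The counting in Section \ref{sect:cancel} is a variant of Fox's derivatives \cite{Fox}, taken on the coset graph of a subgroupoid in the spirit of Stallings \cite{St}. Two lemmata on plane curves are deferred to the appendix.

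\section{Notations}
We work in the setting of \cite{F1}. Fix $r\in\N^+\cup\{\infty,\omega\}$ and a smooth manifold $M$ with $\dim M\ge2$, analytic if $r=\omega$. A map from $[0,1]$ to $M$ is piecewise $C^r$ if it is $C^r$ on each closed interval of a finite partition. In the immersive category its derivative must not vanish on any of these intervals.

An \df{arc} is an injective map of this kind. An \df{edge} is an arc or a simple closed map of this kind. A \df{path} is a finite product of arcs and constant maps. We identify paths that are equal up to the parametrization, i.e., up to an increasing piecewise $C^r$ diffeomorphism of $[0,1]$. Cancelling retracings $\delta\delta^{-1}$ as well, one obtains the groupoid $\Pf$. Since paths can be cut into arcs, we state our results for finite sets of arcs.

Two arcs represent the same \df{germ} iff they have a non-trivial initial subarc in common. A path \df{passes} a germ iff a subarc of the path or of its inverse represents it. We then also say that the germ lies on the path. An edge passes a germ at most once. The \df{multiplicity} of a finite set of arcs is the largest number of its members that pass one germ.

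An edge $e$ is \df{independent} of a set $D$ iff some germ on $e$ is passed by no member of $D$. A \df{hyph} is an ordered finite set of edges, each independent of the set of its predecessors. These are the definitions of \cite{F1}, expressed by germs.

A set $E$ \df{refines} $C$ iff every member of $C$ is, up to the parametrization, a product of members of $E$ and their inverses. This is the relation by which hyphs are ordered in \cite{F1}. We say that $E$ \df{generates} $C$ iff the same holds in $\Pf$, that is, with cancellations allowed.

We use Cousin's lemma in the following form. Given a number $\varepsilon(t)>0$ for each $t$ in a compact interval, the interval can be cut into finitely many subintervals, each of which has an end point $t$ such that its length is less than $\varepsilon(t)$.

\section{A Logarithmic Bound}\label{sect:log}
\begin{definition}
A finite set $E$ of edges is a \df{hyph with $d$ layers} iff every $e\in E$ can be given a \df{height} $h(e)\in\{1,\dots,d\}$ and a \df{free germ} $s(e)$ on $e$ such that
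\[
e'\ne e \text{ and } e' \text{ passes } s(e)\quad\Longrightarrow\quad h(e')>h(e).
\]
\end{definition}
Such a set is a hyph for every ordering by increasing height. Conversely, every hyph $E$ is a hyph with $\#E$ layers. The hyphs with one layer are the strongly independent sets.

\begin{theorem}\label{thm:log}
In every category, a finite set $C$ of arcs with multiplicity $m$ is refined by a hyph with $1+\lfloor\log_2m\rfloor$ layers that consists of subarcs of members of $C$.
\end{theorem}

The idea is to leave the independent arcs uncut and to put them into the top layer. The remaining arcs are covered at least twice everywhere, and this halves their multiplicity.

\begin{lemma}\label{lem:half}
Let $R$ be the set of those $c\in C$ that are not independent of $C\setminus\{c\}$. Then $R$ is refined by a finite set $C'$ of subarcs of members of $R$ with multiplicity at most $m/2$.
\end{lemma}
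\begin{proof}
Let $c\in R$. Every germ on $c$ is passed by another member of $C$. So every sufficiently short subarc of $c$ that begins or ends at a given point is, up to orientation, a subarc of another member. By Cousin's lemma, $c$ is a finite product of such common subarcs. Let $V$ be the finite set of their end points, for all $c\in R$.

Cut every member of $C$ at all points of $V$ that it contains. Let $C'$ consist of the pieces of the members of $R$, each taken once and with one orientation. A piece of $c\in R$ lies in one of the common subarcs, and the second member containing that subarc is cut at the same points. Thus every element of $C'$ is a piece of at least two members of $C$. But a member of $C$ has at most one piece that passes a given germ. So a germ passed by $k$ elements of $C'$ is passed by at least $2k$ members of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
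We use induction on $m$. If $R$ is empty, as it is for $m=1$, then $C$ is strongly independent. Otherwise $C'$ is refined by a hyph of subarcs with $1+\lfloor\log_2\lfloor m/2\rfloor\rfloor=\lfloor\log_2m\rfloor$ layers. Add $C\setminus R$ as a new top layer. Each $c\in C\setminus R$ has a germ that no other member of $C$ passes, hence no other element of the enlarged set.
\end{proof}

\section{Immersive and Analytic Paths}
\begin{theorem}\label{thm:one}
Let the paths be immersive, or let $r=\omega$. Then every finite set $C$ of arcs is refined by a strongly independent set of subarcs. The free germs can be chosen at end points.
\end{theorem}

We first treat arcs that run in a common direction.

\begin{lemma}\label{lem:mono}
The assertion holds, in any category, if there is a continuous real function $f$ on the union of the arcs that is strictly monotone along each of them.
\end{lemma}
\begin{proof}
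Fix a level $t$ of $f$, and consider the non-trivial parts of the arcs between the levels $t$ and $t'$. If $t'$ is close enough to $t$, each part joins the two levels, and two parts with the same germ at level $t$ coincide. A part meets level $t$ only in an end point. So, after coinciding parts have been identified, the germ of a part at level $t$ is passed by no other part.

By Cousin's lemma, a compact interval containing the range of $f$ can be cut into finitely many intervals of this kind. Parts over different intervals have no germ in common, because $f$ is not constant on any subarc. Hence all parts together are strongly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $x=c(\tau_0)$ with $c\in C$, and take a chart centred at $x$. Then $|c(\tau)|^2$ is strictly monotone on a short interval on either side of $\tau_0$. In the immersive case its derivative is $2(\tau-\tau_0)(|v|^2+o(1))$, where $v\neq0$ is the one-sided tangent vector. In the analytic case it is a non-constant analytic function.

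Since the arcs are injective and compact, there is a closed coordinate ball about $x$ that meets each arc in at most two subarcs issuing from $x$, along which the radius is strictly monotone. Choose finitely many such balls whose interiors cover all arcs. Cut the arcs at the centres and at the finitely many points where they meet the boundary spheres.

Assign each piece to the first ball whose interior contains the interior of the piece. This ball is determined by any one interior point of the piece, so pieces assigned to different balls share no germ. Now apply Lemma \ref{lem:mono} to the pieces of each ball, with $f$ the radius.
\end{proof}

\section{Non-immersive Paths}\label{sect:cancel}
In this section and the next, $r\le\infty$ and non-immersed paths are admitted.

\begin{theorem}\label{thm:cancel}
For every $d$ there is a finite set of arcs that is not generated by any hyph with fewer than $d$ layers.
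\end{theorem}

Our examples are drawn in the unit square $Q\subset\R^2$. A \df{polygon} is a plane curve of finite length without self-intersections whose arc length parametrization is affine near both ends and on each component of the complement of a closed null set. So it may have infinitely many straight segments. By Lemma \ref{lem:smooth}, any finite set of polygons can be turned into smooth arcs in $M$, in such a way that two subarcs become equal iff they coincide in the plane. We make this identification tacitly.

All squares are closed and parallel to the axes. A \df{copy} of a figure in $Q$ is its image under the dilation that maps $Q$ onto a smaller square. Disjoint polygons and squares can be joined in any order by finite polygonal lines, called \df{connectors}; see Lemma \ref{lem:join}.

\subsection{Counting Passages}
Fix a hyph $E$ with its heights and free germs. Let $H\subseteq\Pf$ be generated by $E$ and the trivial paths. For paths with the same final point, write $u\equiv u'$ iff $uu'^{-1}\in H$, and let $[u]$ be the class of $u$. This relation is preserved by right multiplication.

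For a germ $g$ and a path $\gamma$, define the formal sum
\[
\partial_g\gamma:=\sum\pm\bigl[\gamma|_{[0,\tau]}\bigr].
\]
It runs over the finitely many parameters $\tau$ at which $\gamma$ leaves $\gamma(\tau)$ along $g$ (sign $+$) or arrives along $g$ (sign $-$). The contributions of a retracing cancel, so $\partial_g$ is well defined on $\Pf$. It is additive on $H$, because $\eta u\equiv u$ for $\eta\in H$. For $e\in E$ we have $\partial_{s(e)}e=\pm[u_e]$ with an initial part $u_e$ of $e$.

For $\eta\in H$, let $\rk\eta$ be the largest $h(e)$ with $\partial_{s(e)}\eta\ne0$, and $0$ if there is none.

\begin{lemma}\label{lem:rank}
Let $\eta\in H$. If $\partial_g\eta\neq0$ for some $g$, then $\rk\eta\ge1$. If $h(e)\ge\rk\eta$, then $\partial_{s(e)}\eta$ is a multiple of $[u_e]$.
\end{lemma}
\begin{proof}
Write $\eta$ as a word in $E$ with exponent sums $n_e$, so that $\partial_g\eta=\sum_en_e\,\partial_ge$. If all $n_e$ vanish, there is nothing to prove. Otherwise let $j$ be the largest $h(e)$ with $n_e\neq0$. For $h(e)\ge j$, every $e'\neq e$ that passes $s(e)$ has $n_{e'}=0$. Hence $\partial_{s(e)}\eta=\pm n_e[u_e]$, and $j=\rk\eta$.
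\end{proof}

\subsection{Proof of Theorem \ref{thm:cancel}}
A \df{bundle} is a family $a_0,\dots,a_n$ of polygons, $n\geq1$, that run through the interior of $Q$ from the midpoint of the left side to the midpoint of the right side, such that $a_0$ meets the others only in the end points. A copy of a bundle is \df{anchored} by a path $w$ iff $wa_i\equiv wa_0$ for all $i$. In this case
\[
\eta_i:=wa_ia_0^{-1}w^{-1}\in H .
\]
The contributions of $w$ and $w^{-1}$ to $\partial_g\eta_i$ cancel, since $\eta_i\in H$.

For every $d$ we construct a bundle with this property:
\begin{center}
$(*_d)$\quad For every hyph $E$ and every anchored copy, $\rk\eta_i\ge d$ for some $i$.
\end{center}
This proves the theorem, because a bundle generated by $E$ is anchored by the trivial path. For $d=1$ any bundle will do, by Lemma \ref{lem:rank}.

Let $B$ satisfy $(*_d)$. Put copies $B_t=(a^t_i)_i$, $t=0,1,\dots$, into disjoint squares that lie in a row and converge geometrically from the left to the centre of $Q$. The new bundle consists of the following polygons.
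\begin{itemize}
\item For $t=0,1$ and each $i$, the polygon $a_i^t$, extended by two connectors that do not depend on $i$.
\item For $s\in\{0,1,2\}$ and all $i,j,l$, a polygon $c_{s,i,j,l}$. It runs through the blocks
\[
a_i^t\,\kappa_t\,a_j^{t+2}\,\kappa'_t\,a_l^{t+1},\qquad t=s,\ s+3,\ s+6,\ \dots,
\]
reaches the centre of $Q$ and continues straight to the right. The connectors $\kappa_t,\kappa'_t$ do not depend on $i,j,l$. Successive blocks are similar figures in disjoint rectangles, so the curve is injective and has finite length.
\item A polygon $c_0$, with index $0$, that passes below all the others.
\end{itemize}

Suppose that a copy of the new bundle is anchored by $w$ and that all its ranks are at most $d$. The first item shows that $B_0$ and $B_1$ are anchored.

Assume that $B_t$ and $B_{t+1}$ are anchored. By $(*_d)$, some $a_i^t$ passes a free germ $g=s(e)$ with $h(e)\ge d$, and some $a_l^{t+1}$ passes another such germ $g'$. Let $s$ be the residue of $t$ modulo $3$, and let $p_j$ be the part of $wc_{s,i,j,l}$ before the block with index $t$.

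The arc $c_{s,i,j,l}$ passes $g$ exactly once, and $c_0$ does not pass it. So $\partial_g(wc_{s,i,j,l}c_0^{-1}w^{-1})=\pm[p_j\alpha]$, where $\alpha$ is an initial part of $a_i^t$ independent of $j$. Lemma \ref{lem:rank} gives $p_j\alpha\equiv u_e$ for all $j$, hence $p_j\equiv p_0$. The same argument for $g'$ gives the second congruence in
\[
p_0\,a_i^t\kappa_t\,a_j^{t+2}\equiv p_j\,a_i^t\kappa_t\,a_j^{t+2}\equiv p_0\,a_i^t\kappa_t\,a_0^{t+2}.
\]
Thus $B_{t+2}$ is anchored.

Consequently every $B_t$ is anchored and passes a free germ of $E$. This is impossible, as $E$ is finite and the $B_t$ are disjoint. So the new bundle satisfies $(*_{d+1})$. \qed

\medskip
Every single arc is a hyph with one layer. Theorems \ref{thm:one} and \ref{thm:cancel} therefore yield the following statement about all categories.

\begin{corollary}\label{cor:directed}
Let $d\ge1$. The hyphs with $d$ layers form a directed set iff the paths are immersive or $r=\omega$. This holds whether they are ordered by refinement or by inclusion of the generated subgroupoids.
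\end{corollary}

\section{Optimality of the Bound}
The multiplicities in the preceding section grow very fast. We now show that a factor two per layer is enough.

\begin{theorem}\label{thm:sharp}
Let $r\le\infty$, and let non-immersed paths be admitted. For every $d\geq 1$ there is a set of at most $200^d$ arcs, with multiplicity at most $2^{d-1}$, that is not refined by any hyph with fewer than $d$ layers.
\end{theorem}

The proof reverses Lemma \ref{lem:half}. We take a figure that needs $d$ layers and lay a second arc along each of its pieces. If the hyph keeps the two apart, it needs a further layer. If it uses a common edge for both, it cuts the second arc. We arrange that these cuts isolate a smaller copy of the figure, where the same alternative arises again. A finite hyph cannot go on cutting forever. We cannot force every individual cut, so the figure has to tolerate a certain number of missing ones.

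\subsection{Closed Lenses}
Let the hyph $E$ refine a finite set $C$ of arcs. A \df{strand} is a subarc of a member of $C$, together with this member, its \df{carrier}. The \df{tiles} of a strand are the elements of $E$ that occur in the product for the carrier and have a germ in common with the strand. A tile \df{leaves} the strand iff it is not contained in it.

A \df{cover} of a strand $P$ is a strand $\hat P$ with the same underlying arc, such that at neither end the two carriers continue with the same germ. A tile of $P$ or $\hat P$ is \df{shared} iff it is a tile of both. The definitions imply:
\begin{itemize}
\item[(a)] A shared tile does not leave $P$.
\item[(b)] If an unshared tile of one of the two strands has its free germ on $P$, then the tile of the other strand through this germ is unshared and higher.
\end{itemize}

\begin{definition}
A \df{lens} is a pair of arcs with the same end points, called its \df{sides}. A lens whose sides are strands is \df{closed} iff, for every tile of a side whose free germ does not lie on that side, there is a higher tile that leaves one of the sides.
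\end{definition}

\begin{lemma}\label{lem:cover}
Let the sides of a closed lens be cut into finitely many sections, each with a cover. If a section has an unshared tile of height at least $d$, then a tile of height greater than $d$ leaves one of the covers.
\end{lemma}
\begin{proof}
Let $e$ be an unshared tile of a section. Suppose its free germ lies on the same side, say in the section $P$. Then $e$ is unshared at $P$, by assumption or by (a), and (b) gives a higher unshared tile. If the free germ does not lie on that side, a higher tile leaves a side, and it is unshared by (a).

So a highest unshared tile, among those of all sections and covers, belongs to a cover and has height greater than $d$. By (b) its free germ does not lie on this cover.
\end{proof}

\begin{lemma}\label{lem:socket}
Let $P_1,\dots,P_4$ be consecutive subarcs of a strand, with $P_1\cap P_2=\{y\}$ and $P_3\cap P_4=\{y'\}$. Let $X^-,X^+$ run from $y$ to $y'$, and let
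\begin{equation}\label{eq:blocks}
P_1\,X^-\,P_3^{-1}\qquad\text{and}\qquad P_2^{-1}\,X^+\,P_4
\end{equation}
be strands that provide covers of $P_1,\dots,P_4$. If each $P_p$ has a shared tile, then the lens $\{X^-,X^+\}$ is closed.
\end{lemma}
\begin{proof}
Let $e$ be a tile of a side whose free germ does not lie on that side. The four cases are alike, so let $e$ belong to $X^-$ and let the germ lie beyond $y$. For $p=1,2$, let $J_p$ be the part of $P_p$ between $y$ and a shared tile. Then $e$ is an unshared tile of $\hat P_1$ with its free germ on $J_1$.

Consider, for $p=1,2$, the unshared tiles of $P_p$ and $\hat P_p$ that have a germ on $J_p$. Let $f$ be a highest one. By (b), $f$ is higher than $e$.

If $f$ were a tile of $P_1$ or $P_2$, it would lie in $J_1\cup J_2$. By assumption or by (a), it would be unshared at the $P_p$ that contains its free germ, and (b) would contradict its maximality. So $f$ is a tile of some $\hat P_p$. By (b) its free germ does not lie on $J_p$. Hence $f$ extends across $y$ and leaves $X^-$ or $X^+$.
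\end{proof}

\subsection{Gadgets}
\begin{proposition}\label{prop:gadget}
For every $d\geq1$ there are integers $b_d\geq0$ and $1\le w_d\le\chi_d=3\cdot185^{d-1}$, and for all $b\ge0$ and $N\ge1$ a \df{gadget} $G=G_d(b,N)$. This is a finite set of lenses, formed by polygons in the interior of $Q$, with the properties (G1)--(G5) below.
\end{proposition}
We write $G_d^*:=G_d(b_d,1)$.
\begin{itemize}
\item[(G1)] Each lens has a \df{colour} in $\{1,\dots,w_d+b\}$, and lenses of the same colour are disjoint. The lenses are partitioned into \df{pools}, each consisting of more than $b$ lenses of different colours. For $b=0$ there are $w_d$ lenses. The sides have multiplicity at most $2^{d-1}$.

\item[(G2)] The end points of a lens lie on a horizontal line, and the rest of the lens lies strictly below it. The lens has a \df{chimney}. This is a rectangle that stands on this line, has both end points inside its base, reaches the top of $Q$, and meets no other lens of the same colour. The chimneys lie in disjoint vertical strips. From left to right they are ordered by pools, and within a pool by colours. End points, chimneys, colours and pools do not depend on $N$.

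\item[(G3)] The sides are cut into finitely many \df{sections}, which are polygons. Below all chimneys lies a horizontal row of disjoint squares, the \df{slots}, grouped into \df{banks} of $N$ consecutive slots. The copy of $G_d^*$ in a slot is called a \df{child} of $G$. It is not a part of $G$ and has no germ in common with $G$.

To each lens $\{X^-,X^+\}$ of each child belongs a \df{socket}. It consists of four consecutive sections $P_1,\dots,P_4$ of a side of $G$ that meet the end points $y,y'$ of the lens as in Lemma \ref{lem:socket}. Different sockets have no section in common. A socket meets the slots only in the chimney of its lens, and all other sections avoid the slots.

\item[(G4)] The \df{blocks} of $G$ are the curves \eqref{eq:blocks}, for all sockets, and the sections that belong to no socket. They can be divided into $\chi_d$ \df{types} such that blocks of the same type are disjoint.
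\end{itemize}
By (G2) and (G3) the blocks have no self-intersections, so they are polygons.

Now let a hyph refine a finite set $C$ of arcs. A copy of $G$ is \df{placed} in $C$ iff its sides are strands and no carrier continues beyond an end of a side with a germ passed by the copy. A placed copy is \df{active} iff each pool contains at most $b$ lenses that are not closed. A socket is \df{full} iff it lies on a closed lens and each of its four sections has a tile of height at least $d$.
\begin{itemize}
\item[(G5)] For every active copy of $G$, one of the following holds.
\begin{itemize}
\item[(i)] A tile of height at least $d$ leaves a section of a closed lens.
\item[(ii)] There is a bank such that, for each pool of each child in this bank, all but at most $b_d$ of the corresponding sockets are full.
\end{itemize}
\end{itemize}

The next lemma explains how activity is handed on. If the blocks are strands, we give the sides of the children the carriers of their blocks. The children are then placed, by (G3).

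\begin{lemma}\label{lem:hand}
Let $G$ be an active copy of a gadget with index $d$. Suppose its blocks are strands that provide covers of all its sections. Then a tile of height greater than $d$ leaves one of the covers, or else $G$ contains a whole tile and all children in some bank are active.
\end{lemma}
\begin{proof}
Suppose no such tile leaves a cover. By Lemma \ref{lem:cover}, all tiles of height at least $d$ on closed lenses are shared. By (a), (i) fails, so (ii) holds. By Lemma \ref{lem:socket}, the lens belonging to a full socket is closed. Hence the children in that bank are active. Their pools have more than $b_d$ lenses, so there is a full socket, and its shared tiles lie in $G$.
\end{proof}

\subsection{The Construction}
Each straight segment that we draw is given a direction different from the countably many directions used before. The gadget $G_d^*$ is drawn before the other ones with index $d$. Every subarc of a polygon contains a straight piece, so a new segment has no germ in common with any copy of an earlier figure.

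\paragraph{The case $d=1$.}
Put $w_1=1$ and $b_1=0$. The gadget $G_1(b,N)$ is a single pool of $b+1$ lenses in disjoint vertical strips, with one bank in each strip. In particular, each child is a single lens. One side of each lens is a small V and forms one section. The other side runs from left to right above the bank, dips through the chimney of each child to its two end points, and returns. It is cut into $4N$ sections, which form the $N$ sockets.

The three types are the small V's, the blocks containing an $X^-$, and the blocks containing an $X^+$. In an active copy some lens is closed. All sockets on it are full, since every tile has height at least $1$. So (G1)--(G5) hold.

\paragraph{From $d$ to $d+1$.}
Put
\[
\chi:=\chi_d,\qquad q:=3\chi,\qquad k:=\chi+10q,\qquad w_{d+1}:=w_d+k,\qquad b_{d+1}:=8q .
\]
Then $w_{d+1}\le32\chi\le\chi_{d+1}$, and $G_{d+1}^*$ will have $w_{d+1}+b_{d+1}\le20q$ colours.

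\begin{enumerate}
\item \emph{Arrangement.} For every $k$-element set $\sigma\subseteq\{1,\dots,k+b\}$ take a square, the \df{zone} $\sigma$. The zones are congruent and disjoint, and they lie in a horizontal row inside $Q$. At the same position in the upper part of each zone put a copy of $G_d(b,N')$, the \df{seed}. The number $N'$ is fixed in step 3.

Rename the colours of the seed, in increasing order, as the elements of $\{1,\dots,w_{d+1}+b\}\setminus\sigma$. The lenses, pools and sections of the seeds belong to the new gadget, and their chimneys are prolonged to the top of $Q$.

There is one further pool, of $k+b$ \df{new lenses} with the colours $1,\dots,k+b$. Their end points lie on a line above the zones and to the left of them. This fixes end points, chimneys, colours and pools independently of $N$ and $N'$. In particular, these data are now known for the children $G^*_{d+1}$.

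In the zone $\sigma$, the colours in $\sigma$ are assigned bijectively to $k$ \df{roles}, of which $\chi$ are called \df{plain} and $10q$ \df{deep}. For each role we will draw a polygon, its \df{ray}, that crosses the zone from the left side to the right side.

\item \emph{Trees.} Start with $G_d^*$ and insert its children, their children, and so on. We call the result the \df{tree} and its gadgets the \df{nodes}. By (G3), a node avoids the slots of its children. Hence different nodes share no germ, and the blocks of a node of generation $t$ avoid the squares containing the nodes of generation $t+3$.

By Lemma \ref{lem:join}, for each type and each $s\in\{0,1,2\}$ there is a polygon that crosses $Q$ from left to right and contains all blocks of this type in all generations congruent to $s$ modulo $3$. These $q$ polygons are the \df{threads} of the tree.

\item \emph{Slots.} Inside each zone and below the seed, put a new bank of $N$ slots for each bank of the seed, in the same order. The new banks are the banks of the new gadget.

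Split each pool of each of their children into at most two non-empty \df{batches}, formed by the colours up to $10q$ and those above $10q$. The chimneys order the batches from left to right. Assign a lens of colour $c$ to the deep role with number $c$ modulo $10q$. Then the lenses of one batch have different roles.

Consider the triples $(B,p,F)$, where $B$ is a batch in a given new bank, $p\in\{1,2,3,4\}$, and $F$ is a set of $q$ deep roles. Let $N'$ be their number. Label the slots of the corresponding bank of the seed by these triples, in lexicographic order from left to right. Put a copy of the tree into each of these slots, so that its root is a child of the seed. Assign its $q$ threads bijectively to the roles in $F$.

\item \emph{Rays.} The ray of the $i$-th plain role joins all blocks of type $i$ of the seed and stays above the new slots. We cut it into sections at the ends of all sections of the seed that it contains as parts of these blocks.

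A deep ray runs from left to right along the row of the slots of the seed. It crosses a slot along the thread assigned to it, if there is one, and along a finite polygonal line otherwise. We cut it, in the gaps between the slots, into sections $P(B,p)$, where $P(B,p)$ crosses the slots with labels $(B,p,\cdot)$.

Suppose $B$ contains a lens assigned to this role, with end points $y$ (left) and $y'$ (right). Then the ray makes two thin \df{dips}. They start in the gaps after the slots $(B,1,\cdot)$ and $(B,3,\cdot)$ and lead down through the chimney of this lens to $y$ and $y'$, respectively. The two cuts are moved to $y$ and $y'$. The sections $P(B,1),\dots,P(B,4)$ then form the socket of this lens. The gaps and the chimneys concerned come in the same order, so the dips of one ray can be drawn disjointly.

\item \emph{New lenses.} One side of the new lens of colour $c$ is a small V. The other side joins the rays of $c$ in the zones $\sigma\ni c$. Apart from these rays it avoids all zones. It also avoids the vertical strips above the zones $\sigma\not\ni c$, and it stays below the line of its end points. This is possible by Lemma \ref{lem:join}.

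Outside the zones the new sides are finite polygonal lines, which we take in general position. We cut these parts into sections so short that each meets at most three of the others.
\end{enumerate}

The dips are drawn last. They lie below all chimneys of the new gadget. So a dip meets a child only in copies of segments drawn earlier, even for $G_{d+1}^*$, whose children are copies of itself. Thus the new gadget has no germ in common with its children.

\subsection{Proof of Proposition \ref{prop:gadget} and Theorem \ref{thm:sharp}}
\begin{proof}[Proof of Proposition \ref{prop:gadget}]
It remains to check the properties of $G=G_{d+1}(b,N)$.

\emph{(G1)--(G3).} The new lens of colour $c$ avoids all zones whose seeds use this colour, and it avoids the strips above them. For $b=0$ there is one zone, so there are $w_d+k$ lenses. Everything else but the multiplicity has been built in.

A germ common to several sides contains a common straight piece. If this piece lies on a segment drawn in the step from $d$ to $d+1$, or on a copy of one, then only one side passes it. Otherwise it lies on a single seed or node, where at most $2^{d-1}$ sides pass it. Each of these accounts for two sides of $G$: the one containing it, and the one containing the block that runs along it. So the multiplicity is at most $2^d$.

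\emph{(G4).} The sections of the seeds need $\chi$ types, inherited from the blocks of the seeds. The sections of rays outside the sockets need $2k$ types, given by the role and by the parity of their position on the ray. The sections outside the zones need four types, by greedy colouring.

We sort the blocks \eqref{eq:blocks} by the colour of their lens and by the sign of $X^\pm$. This needs at most $40q$ types. Indeed, two such blocks in the same zone, with the same colour and sign, use different sections of equal parity on the same ray, and these are disjoint. Their lenses are disjoint by (G1). Neither socket meets the other lens, by (G2) and (G3).

The total is $\chi+2k+4+40q=183\chi+4\le\chi_{d+1}$.

\emph{(G5).} Consider an active copy of $G$. At least $k$ new lenses are closed. Choose a zone $\sigma$ such that the new lenses with colours in $\sigma$ are all closed. Its seed is active, because its pools are pools of $G$.

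The blocks of the seed lie on plain rays, and those of the nodes lie on deep rays. They provide covers. Indeed, at an end of a section of a seed or node, the carrier of the section ends, or continues along the same figure, along its parent, or with a germ not passed by $G$. The carrier of the block continues along a new segment or along a child. These germs are different.

Apply Lemma \ref{lem:hand} to the seed. Its covers are sections of closed lenses of $G$. So if a tile of height greater than $d$ leaves one of them, then (i) holds. Otherwise there is a bank of the seed in which the roots of all trees are active.

Consider one of these trees, with label $(B,p,F)$. Some tile of height greater than $d$ leaves a cover in this tree. For otherwise Lemma \ref{lem:hand} would give an infinite chain of active nodes, each containing a whole tile. This is impossible, since their diameters tend to zero and the hyph is finite. Therefore the section $P(B,p)$ of at least one ray with role in $F$ has a tile of height at least $d+1$.

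This holds for every set $F$ of $q$ deep roles. So, for given $B$ and $p$, at most $q-1$ deep rays have no such tile in $P(B,p)$. Hence all but at most $4(q-1)$ sockets of a batch are full, and all but at most $8(q-1)\le b_{d+1}$ sockets of a pool. Thus (ii) holds for the corresponding new bank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $C$ be the set of the sides of $G_d(0,1)$. It has $2w_d\le6\cdot185^{d-1}\le200^d$ members and multiplicity at most $2^{d-1}$. Let a hyph refine $C$. Each side is its own carrier, so every lens is closed and the gadget is active. Both alternatives in (G5) provide a tile of height at least $d$.
\end{proof}

\section{Discussion}
We have determined the number of layers needed to refine all finite sets of arcs with multiplicity at most $m$. It is $1$ for immersive or analytic paths, and exactly $1+\lfloor\log_2m\rfloor$ in every other category. It does not depend on the dimension of $M$.

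In the first case, the strongly independent sets are cofinal among the hyphs. They may therefore replace the hyphs in the projective limit for $\Ab$ and in the definition of the Ashtekar-Lewandowski measure. In the second case the measure still exists by \cite{F1}, but Corollary \ref{cor:directed} shows that the ordering used in its construction cannot be cut down to a bounded number of layers. The reason is geometric. A non-immersed smooth arc may turn back infinitely often while it approaches a point, so the function $f$ of Lemma \ref{lem:mono} need not exist even locally.

Two quantitative questions remain open. First, for sets of at most $n$ arcs in these categories, the number of layers needed lies between $\lfloor\log_{200}n\rfloor$ and $1+\lfloor\log_2n\rfloor$. We have not determined the constant. Second, Theorem \ref{thm:sharp} concerns products without cancellations, as in the ordering of \cite{F1}. With cancellations, the upper bound persists and the number of layers is unbounded, but we do not know its exact growth.

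\appendix
\section{Two Lemmata on Polygons}
\begin{lemma}\label{lem:smooth}
For every finite set of polygons in $Q$ there is a continuous injection $\Phi:Q\to M$ such that $\Phi\circ\gamma$ is $C^\infty$ for each of these polygons $\gamma$, parametrized by arc length.
\end{lemma}
\begin{proof}
For each $\gamma$, let $S_\gamma$ be a closed null set of parameters off which $\gamma$ is locally affine. Let $Z\subset\R$ be the set of all coordinates of the points of all $\gamma(S_\gamma)$. It is compact and null, since the $\gamma$ are Lipschitz. Following Whitney \cite{Wh}, choose a smooth $\varphi\ge0$ whose zero set is $Z$ and whose derivatives all vanish on $Z$. Then $\psi(x):=\int_0^x\varphi$ is strictly increasing.

Let $x(\tau)$ be a coordinate of $\gamma$, and put $u:=\psi\circ x$. Off $S_\gamma$ we have $u^{(j)}=(x')^j\,\psi^{(j)}\circ x$ with $|x'|\le1$. For $\tau_0\in S_\gamma$, the flatness of $\varphi$ at $x(\tau_0)$ shows that $u(\tau)-u(\tau_0)$ and all $u^{(j)}(\tau)$ with $j\ge1$ and $\tau\notin S_\gamma$ are $O(|\tau-\tau_0|^2)$. By induction on $j$, all derivatives of $u$ exist at $\tau_0$ and vanish there.

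Now compose $(x_1,x_2)\mapsto(\psi(x_1),\psi(x_2))$ with a smooth embedding of $\R^2$ into $M$.
\end{proof}
Subarcs that coincide in the plane have the same arc length parametrization up to an affine change. So their images are equal up to the parametrization. The converse holds because $\Phi$ is injective.

\begin{lemma}\label{lem:join}
\begin{enumerate}
\item Let $\Omega$ be the interior of a disc bounded by finitely many straight segments. Consider finitely many disjoint subsets of $\Omega$, each a polygon or a square with two marked boundary points. They can be joined, in any order and direction, by disjoint finite polygonal lines in $\Omega$ to form a chain between two given boundary points of $\Omega$. The lines meet the given sets only in the end points or marked points, and they can be taken in general position.
\item Let $K$ be a finite union of disjoint polygons in the interior of $Q$. Let $Q_1,\dots,Q_s$ be disjoint squares in the interior of $Q$ that avoid $K$ and whose side lengths have sum $\theta<1$. Then some polygon crosses $Q$ from left to right and contains $K$, the copies of $K$ in the $Q_i$, their copies in the $Q_i$, and so on.
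\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Finitely many disjoint arcs and squares do not separate $\Omega$. This remains true when some of them have been chained together, or when one end of the chain has been attached to the boundary. The free ends are accessible from the complement, since polygons are straight near their ends. So the lines can be drawn one after the other, and their interior vertices can be perturbed.
\item Choose a point on the left side and one on the right side of $Q$, and mark their copies on each $Q_i$. Join the polygons of $K$ and the $Q_i$ by the first part. Insert a copy of the result into each $Q_i$, and iterate. The squares of each stage are disjoint and their diameters tend to zero, so the limit is a curve without self-intersections. Its part inside the squares of stage $t$ has length $O(\theta^t)$. Hence it has finite length, and the points lying in squares of all stages form a closed null set. So it is a polygon. \qedhere
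\end{enumerate}
\end{proof}
For the threads of a tree, the $Q_i$ are the squares of generation $3$. Here $\theta<1$, because the slots lie in a row. This gives the threads for the generations $0,3,6,\dots$. For the other two residues, insert such a polygon, drawn anew, into each square of generation $1$ or $2$, respectively, and join these squares.

\end{document}
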